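\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Nl}{\mathbb{N}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Tl}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\boldsymbol{\mathcal{A}}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
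\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Zen}{\mathcal{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAR}{\mathrm{CAR}(\Hil)}

\title[KMS states on crossed products]{KMS states on crossed products\\ by locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The KMS states on the crossed product of an arbitrary $C^*$-algebra by an arbitrary locally compact group are classified by positive sections of twisted centers. For a non-discrete group, an invariant KMS state may have no extension to the crossed product. We attach to it a positive definite class function on the group and prove that, for the canonical dynamics, an extension exists if and only if this function is continuous.

For CAR algebras, all KMS states are determined for every one-particle Hamiltonian $H$, zero modes included, and every unitary representation $U$ commuting with $H$. They are labeled by the invariant projective characters, with an explicit cocycle, of the subgroup on which $\Tr(|1-U_g|^2e^{-|\beta H|})$ is finite. This gives necessary and sufficient conditions for existence and, for faithful $U$, for uniqueness.

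The examples include the Ising QFT and a lattice model in which the cocycle cannot be removed equivariantly.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry group $G$ of a quantum system can be made part of the system by passing from its $C^*$-algebra $\A$ to the crossed product $\A\rtimes_\gamma G$. This step may change the set of thermal equilibrium states, that is, of KMS states \cite{BR}. Each KMS state of the crossed product induces one of $\A$. The extension problem asks which KMS states $\om$ of $\A$ arise in this way, and in how many ways.

For $G=\Zl_2$ and unital $\A$, this problem was solved by Correa da Silva, Gro\ss e and Lechner \cite{CGL}. They identify the extensions of an invariant KMS state with the hermitian twisted KMS functionals which it dominates, and these with the selfadjoint contractions in a twisted center of its GNS von Neumann algebra $\M$ \cite[Theorems~2.7 and~2.9]{CGL}. For the CAR algebra with an injective one-particle Hamiltonian $H$, they find two extremal KMS states if
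\begin{equation}\label{eq:oldGibbs}
 \Tr_{\Hil_{\rm odd}}\big(e^{-|\beta H_{\rm odd}|}\big)<\infty,
\end{equation}
and one otherwise \cite[Theorem~3.6]{CGL}. They also treat $H=0$, and leave open the cases of more general groups and of general Hamiltonians with zero modes.

Finite groups were subsequently studied by Gro\ss e \cite{Gr}, using twisted KMS functionals and $\M$-valued states on the group. For discrete groups, Ursu \cite{Ur} had described the extensions of a trace by $\M$-valued positive definite functions. Christensen and Thomsen \cite{CT} adapted his method to dynamics which fix $\A$ pointwise and move the group unitaries by a cocycle, thereby generalizing a theorem of Neshveyev \cite{Ne}. In these treatments of crossed products the group is discrete, so the conditional expectation onto $\A$ always provides an extension.

\medskip

In this article $G$ is any locally compact group and $\A$ is any $C^*$-algebra. In Section~\ref{sec:sections} we show that the extensions of $\om$ correspond to the positive sections of the family of twisted centers
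\[
 \Zen_g=\{x\in\M:\ xy=\gamma_g(y)x\text{ for all }y\in\M\},\qquad g\in G
\]
(Theorem~\ref{thm:classification}). The dynamics may act non-trivially both on $\A$ and on the group unitaries, so the settings of \cite{CGL} and \cite{CT} are covered together. The idea of applying Takesaki's conditional expectation to the group unitaries is taken from \cite{Ur,CT}.

For non-discrete $G$ it is no longer clear whether any positive section exists. Our main abstract result, in Section~\ref{sec:existence}, decides this for the canonical dynamics, which fixes the group unitaries. Let $\Om$ be the GNS vector and $Q_g$ the projection onto $\overline{\Zen_g\Om}$. We prove that
\[
 \kappa(g)=\|Q_g\Om\|^2
\]
is a positive definite class function, and that \emph{$\om$ extends if and only if $\kappa$ is continuous} (Theorem~\ref{thm:existence}). The proof produces an explicit extension. If the GNS space is separable, it follows that an invariant factorial KMS state extends exactly when the weakly inner part of $G$ is open. In particular, the cohomological obstruction to implementing that subgroup by a representation never prevents an extension.

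Section~\ref{sec:CAR} treats the CAR algebra with an arbitrary Hamiltonian $H$ and an arbitrary unitary representation $U$ of $G$ commuting with it. The role of \eqref{eq:oldGibbs} is taken over by the normal subgroup
\begin{equation}\label{eq:Nbeta}
 N_\beta=\big\{g\in G:\ \Tr\big(|1-U_g|^2e^{-|\beta H|}\big)<\infty\big\}.
\end{equation}
The crossed product has a KMS state if and only if $N_\beta$ is open. Its KMS states then correspond to the $G$-invariant projective characters of $N_\beta$ for an explicit cocycle. For faithful $U$, there is exactly one KMS state if and only if $G$ is discrete and $N_\beta$ is trivial (Theorem~\ref{thm:CAR}). The special case $G=\Zl_2$ settles the question of zero modes.

Section~\ref{sec:examples} contains examples. They show that, for infinite groups, \eqref{eq:Nbeta} cannot be replaced by a condition of the form \eqref{eq:oldGibbs} and that the cocycle cannot be omitted. We work with states on full crossed products throughout; unbounded KMS weights are not classified here.

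\section{KMS states on crossed products of $C^*$-algebras}

\subsection{General setup}

Let $\A$ be a $C^*$-algebra, not necessarily unital or separable, with a dynamics (a pointwise norm continuous action of $\Rl$) $\alpha$. Let $\gamma$ be a pointwise norm continuous action of a locally compact Hausdorff group $G$ on $\A$, and let $\bA=\A\rtimes_\gamma G$ be the full crossed product \cite{Wi}. Its multiplier algebra contains the multiplier algebra $M(\A)$ and unitaries $\la_g$ implementing $\gamma_g$. States, automorphisms and non-degenerate representations are always extended to multipliers. A state $\bom$ of $\bA$ thus restricts to a state of $\A$. It is determined by the numbers $\bom(a\la_g)$, since $\bom(f)=\int\bom(f(g)\la_g)\,dg$ for $f\in C_c(G,\A)$.

\begin{definition}
A dynamics $\balpha$ on $\bA$ is a lift of $\alpha$ if there are unitaries $w_t(g)\in M(\A)$ such that
\[
 \balpha_t(a)=\alpha_t(a),\qquad \balpha_t(\la_g)=w_t(g)\la_g,\qquad a\in\A,\ g\in G,\ t\in\Rl.
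\]
If $\alpha$ and $\gamma$ commute, the lift with $w=1$ is called canonical.
\end{definition}

We fix a lift and an inverse temperature $\beta\neq0$. Traces are included as the KMS states of the trivial dynamics. Scalar products are linear in the second entry.

We use three standard facts of modular theory, see \cite[Section~5.3.1]{BR} and \cite[Sections~VIII.3 and~IX.4]{Ta}. In them, $\varphi$ is a faithful normal state on a von Neumann algebra $\N$, with modular group $\sigma^\varphi$.

\begin{enumerate}[label=(M\arabic*)]
\item The KMS states of $(\A,\alpha)$ are the states $\varphi\circ\Pi$, where $\Pi$ is a non-degenerate representation, $\N=\Pi(\A)''$ and $\sigma^\varphi_t\circ\Pi=\Pi\circ\alpha_{-\beta t}$. The triple $(\N,\varphi,\Pi)$ is isomorphic to the one given by the GNS construction.
\item A unital von Neumann subalgebra of $\N$ is invariant under $\sigma^\varphi$ if and only if it is the range of a $\varphi$-preserving normal conditional expectation. This expectation is unique, and $\sigma^\varphi$ restricts to the modular group of the restricted state.
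\item The Connes cocycle $\psi\mapsto(\psi:\varphi)$ is a bijection from the faithful normal semifinite weights on $\N$ onto the strongly continuous unitary $\sigma^\varphi$-cocycles. If $u\in\N$ is unitary and $E$ is a faithful normal conditional expectation from a larger algebra onto $\N$, then
\[
 (\varphi\circ\Ad_{u^*}:\varphi)_t=u\,\sigma_t^\varphi(u^*),\qquad (\psi\circ E:\varphi\circ E)_t=(\psi:\varphi)_t.
\]
\end{enumerate}

For a KMS state $\om$ of $(\A,\alpha)$ we write $(\Hil_\om,\pi,\Om)$ for the GNS triple and put $\M=\pi(\A)''$. The faithful vector state of $\Om$ on $\M$ is again called $\om$. The following term is borrowed from \cite{CT}.

\begin{definition}
A KMS state $\om$ of $(\A,\alpha)$ is conformal if every $\gamma_g$ induces an automorphism of $\M$, also denoted $\gamma_g$, and
\[
 (\om\circ\gamma_g^{-1}:\om)_t=\pi(w_{-\beta t}(g))^*,\qquad g\in G,\ t\in\Rl.
\]
\end{definition}

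For the canonical lift, conformal simply means $\gamma$-invariant. By an \emph{extension} of $\om$ we always mean a KMS state of $(\bA,\balpha)$ which restricts to $\om$.

\subsection{Characterization of extensions through twisted centers}\label{sec:sections}

\begin{definition}\label{def:section}
Let $\om$ be conformal. The twisted center at $g\in G$ is
\[
 \Zen_g=\{x\in\M:\ xy=\gamma_g(y)x\text{ for all }y\in\M\}.
\]
A positive section is a family $x_g\in\Zen_g$, $g\in G$, with $x_e=1$ such that
\begin{enumerate}[label={\rm(P\arabic*)}]
\item $\gamma_h(x_g)=x_{hgh^{-1}}$ for all $g,h\in G$;
\item the matrix $[x_{g_i^{-1}g_j}]_{i,j}$ is positive for all $g_1,\dots,g_n\in G$;
\item $\om(x_g)\to1$ as $g\to e$.
\end{enumerate}
The convex set of positive sections is denoted $\CP(\om)$.
\end{definition}

Condition (P2) implies $x_{g^{-1}}=x_g^*$ and $\|x_g\|\le1$. Hence $\|x_g\Om-\Om\|^2\le2-2\re\om(x_g)$. As $\Om$ is cyclic for $\M'$, (P3) therefore says that $x_g\to1$ strongly. If $x$ vanishes outside a subgroup, it suffices to check (P2) on that subgroup, because the matrix is block diagonal with respect to its left cosets.

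\begin{theorem}\label{thm:classification}
Let $\balpha$ be any lift of $\alpha$. The formula
\begin{equation}\label{eq:extension}
 \bom(a\la_g)=\om(\pi(a)x_g),\qquad a\in\A,\ g\in G,
\end{equation}
gives a bijection between the KMS states $\bom$ of $(\bA,\balpha)$ and the pairs $(\om,x)$ consisting of a conformal KMS state $\om$ and a section $x\in\CP(\om)$. It is affine for fixed $\om$. Every positive section is weakly continuous on $G$.
\end{theorem}

For the canonical lift, the functionals $\rho_g(a)=\bom(a\la_g)$ satisfy the twisted KMS condition $\rho_g(a\,\alpha_{i\beta}(\gamma_g(b)))=\rho_g(ba)$. For $G=\Zl_2$, a positive section is a single selfadjoint contraction in the twisted center, which is the description given in \cite{CGL}.

\begin{proof}
Let $\bom$ be a KMS state with GNS representation $\Pi$, and put $\N=\Pi(\bA)''$ and $W_g=\Pi(\la_g)$. The relation $\sigma^{\bom}_t\circ\Pi=\Pi\circ\balpha_{-\beta t}$ extends to multipliers, so $\Pi(\A)''$ is invariant under $\sigma^{\bom}$. By (M1) and (M2), $\om=\bom|_\A$ is a KMS state, we may identify $\Pi(\A)''$ with $\M$, and there is a faithful normal conditional expectation $E:\N\to\M$ with $\bom=\om\circ E$. The automorphism $\Ad_{W_g}$ of $\M$ is induced by $\gamma_g$.

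Put $\bom_g=\bom\circ\Ad_{W_g^*}$. The cocycle
\[
 (\bom_g:\bom)_t=W_g\,\sigma_t^{\bom}(W_g^*)=\pi(w_{-\beta t}(g))^*
\]
lies in $\M$. By (M3) it equals $(\psi:\om)_t$ for a weight $\psi$ on $\M$, and then $\bom_g=\psi\circ E$. Restriction to $\M$ gives $\psi=\om\circ\gamma_g^{-1}$, so $\om$ is conformal. It also follows that $\gamma_g^{-1}\circ E\circ\Ad_{W_g}$ is a $\bom$-preserving normal conditional expectation onto $\M$. By uniqueness,
\begin{equation}\label{eq:equivariantE}
 E\circ\Ad_{W_g}=\gamma_g\circ E.
\end{equation}
Now set $x_g=E(W_g)$. The bimodule property of $E$ gives $x_g\in\Zen_g$ and \eqref{eq:extension}. Properties (P1), (P2) and (P3) follow from \eqref{eq:equivariantE}, complete positivity of $E$, and strong continuity of $W$, respectively.

Conversely, let $\om$ be conformal and $x\in\CP(\om)$. By (P2),
\[
 \langle g\otimes\xi,h\otimes\eta\rangle=\langle\xi,x_{g^{-1}h}\eta\rangle
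\]
is a positive semidefinite form on the algebraic tensor product $\Cl[G]\otimes\Hil_\om$. Let $\mathcal K$ be the associated Hilbert space, which contains $\Hil_\om=e\otimes\Hil_\om$. Define
\[
 W_g(h\otimes\xi)=gh\otimes\xi,\qquad \iota(y)(h\otimes\xi)=h\otimes\gamma_h^{-1}(y)\xi,\qquad y\in\M.
\]
Then $W$ is a unitary representation. It is strongly continuous, because
\[
 \|(W_g-1)(h\otimes\xi)\|^2=2\|\xi\|^2-2\re\langle\xi,x_{h^{-1}gh}\xi\rangle\to0\qquad(g\to e).
\]
Since $x_g$ is the compression of $W_g$ to $\Hil_\om$, the section $x$ is weakly continuous.

The relations $x_g\in\Zen_g$ imply that the positive matrix $X=[x_{g_i^{-1}g_j}]$ commutes with $Y={\rm diag}(\gamma_{g_i}^{-1}(y))$. In particular $Y^*XY\le\|y\|^2X$. Hence $\iota$ is a well-defined unital $*$-representation of $\M$. Its matrix elements between the vectors $g\otimes\xi$ are normal, and it restricts to the identity representation on $\Hil_\om$. So $\iota$ is normal and faithful, and we identify $\M$ with $\iota(\M)$. We have $W_gyW_g^*=\gamma_g(y)$. Thus $(\pi,W)$ integrates to a non-degenerate representation $\Pi$ of $\bA$, and the elements $yW_g$ span a $\sigma$-weakly dense $*$-subalgebra of $\N=\Pi(\bA)''$.

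Compression to $\Hil_\om$ maps $yW_g$ to $yx_g$. It therefore defines a normal conditional expectation $E:\N\to\M$, which satisfies \eqref{eq:equivariantE} by (P1). This expectation is faithful. Indeed, $E(T^*T)=0$ implies $E(W_h^*T^*TW_h)=0$, that is $TW_h\Hil_\om=0$, for all $h$, and so $T=0$.

Hence $\varphi=\om\circ E$ is a faithful normal state on $\N$. By (M2), $\sigma^\varphi$ agrees with $\sigma^\om$ on $\M$. By (M3), \eqref{eq:equivariantE} and conformality,
\[
 W_g\,\sigma^\varphi_t(W_g^*)=(\om\circ\gamma_g^{-1}\circ E:\om\circ E)_t=\pi(w_{-\beta t}(g))^*.
\]
So the representations $\sigma_t^\varphi\circ\Pi$ and $\Pi\circ\balpha_{-\beta t}$ agree on $\A$ and on all $\la_g$, and are therefore equal. By (M1), $\bom=\varphi\circ\Pi$ is a KMS state, and it satisfies \eqref{eq:extension}.

Finally, \eqref{eq:extension} determines $\bom$ from $(\om,x)$. It also determines $(\om,x)$ from $\bom$, because $\Om$ is cyclic and separating.
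\end{proof}

\subsection{Existence of extensions}\label{sec:existence}

If $G$ is discrete, putting $x_g=0$ for $g\ne e$ defines a positive section. If $G$ is not discrete, this violates (P3), and we need a substitute. In this subsection $\balpha$ is the canonical lift and $\om$ is a $\gamma$-invariant KMS state. Then $\gamma_g=\Ad_{V_g}$ on $\M$, where $V_g\pi(a)\Om=\pi(\gamma_g(a))\Om$ is a strongly continuous unitary representation.

Let $\Zen=\Zen_e$ be the center of $\M$. By Kallman's theorem \cite[Theorem~1.11]{Ka}, there is a $\gamma_g$-invariant central projection $p_g$ such that $\gamma_g$ is inner on $\M p_g$ and $\Zen_g(1-p_g)=\{0\}$. If $v_g$ is an implementing unitary of $\M p_g$, then
\[
 \Zen_g=\Zen v_g,\qquad v_g^*v_g=v_gv_g^*=p_g.
\]
From $\Zen_g^*=\Zen_{g^{-1}}$ and $\Zen_g\Zen_h\subset\Zen_{gh}$ we get
\begin{equation}\label{eq:p}
 p_e=1,\qquad p_{g^{-1}}=p_g,\qquad p_gp_h\le p_{gh}.
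\end{equation}
Let $E_\Zen:\M\to\Zen$ be the $\om$-preserving conditional expectation, which exists by (M2), and let $Q_g$ be the orthogonal projection onto $\overline{\Zen_g\Om}$. We define
\begin{equation}\label{eq:k}
 k_g=E_\Zen(v_g^*)\,v_g\in\Zen_g,\qquad \kappa(g)=\|Q_g\Om\|^2.
\end{equation}
For commutative separable $\A$, the number $\kappa(g)$ is the measure of the fixed point set of $g$. This character of $G$ was studied by Vershik \cite{Ve}.

\begin{lemma}\label{lem:k}
We have $k_g\Om=Q_g\Om$ and $\om(k_g)=\kappa(g)\le\om(p_g)$. The family $k$ satisfies $k_e=1$, {\rm(P1)} and {\rm(P2)}. In particular, $\kappa$ is a positive definite class function.
\end{lemma}

\begin{proof}
For $z\in\Zen$,
\[
 \langle zv_g\Om,k_g\Om\rangle=\om\big(z^*p_gE_\Zen(v_g^*)\big)=\om(z^*v_g^*)=\langle zv_g\Om,\Om\rangle.
\]
Thus $k_g\Om=Q_g\Om$. This gives $k_e=1$ and $\om(k_g)=\kappa(g)$, and $Q_g\le p_g$ gives the inequality. Since $V_h\Om=\Om$ and $V_hQ_gV_h^*=Q_{hgh^{-1}}$, we have $\gamma_h(k_g)\Om=k_{hgh^{-1}}\Om$. This is (P1).

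For (P2), note first that
\begin{equation}\label{eq:kp}
 pk_g=E_\Zen(u^*)\,u\qquad\text{if $u\in\Zen_g$ and $u^*u=p$ is a projection}.
\end{equation}
Indeed, $u=zv_g$ with $z\in\Zen$ and $|z|^2p_g=p$.

Fix $g_1,\dots,g_n\in G$. It suffices to prove that $[pk_{g_i^{-1}g_j}]\ge0$ for each atom $p$ of the finite Boolean algebra generated by the central projections $p_{g_i^{-1}g_j}$. Write $i\sim j$ if $p\le p_{g_i^{-1}g_j}$. By \eqref{eq:p} this is an equivalence relation, and the entries with $i\not\sim j$ vanish. So we may restrict to one equivalence class. Choose an index $o$ in it and put $u_i=pv_{g_o^{-1}g_i}$. These are unitaries of $\M p$ with $u_i^*u_j\in\Zen_{g_i^{-1}g_j}$, and \eqref{eq:kp} gives
\[
 pk_{g_i^{-1}g_j}=u_i^*\,E_\Zen(u_j^*u_i)\,u_j.
\]
The matrix $[E_\Zen(u_i^*u_j)]_{i,j}$ is positive. Its entries lie in a commutative algebra, so its transpose is positive too. Conjugating the transpose by ${\rm diag}(u_i)$ proves the claim.
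\end{proof}

\begin{theorem}\label{thm:existence}
Let $\balpha$ be the canonical lift and $\om$ a $\gamma$-invariant KMS state.
\begin{enumerate}
\item $\om$ has an extension if and only if $\kappa$ is continuous, and continuity at $e$ suffices. In this case $\bom(a\la_g)=\om(\pi(a)k_g)$ is an extension.
\item If $\Hil_\om$ is separable, then $\om$ has an extension if and only if $\om(p_g)\to1$ as $g\to e$.
\item If the kernel of the action of $G$ on $\M$ is not open, then the set of extensions of $\om$ is either empty or infinite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
a) If $x\in\CP(\om)$, then
\[
 1-\kappa(g)={\rm dist}(\Om,\Zen_g\Om)^2\le\|\Om-x_g\Om\|^2\to0\qquad(g\to e).
\]
Conversely, if $\kappa$ is continuous at $e$, then $k\in\CP(\om)$ by Lemma~\ref{lem:k}. Theorem~\ref{thm:classification} now yields the extension, and also the continuity of $\kappa$ on all of $G$.

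b) The condition is necessary because $\kappa(g)\le\om(p_g)$. Assume that it holds and let $\eps>0$. Choose an open neighborhood $O$ of $e$ on which $\|v_g\Om\|^2=\om(p_g)\ge1-\eps$, and a dense sequence $(\xi_n)$ in $\{v_g\Om:g\in O\}$. The sets
\[
 F_n=\{g\in G:\ \|x\Om-\xi_n\|\le\eps\text{ for some }x\in\Zen_g\text{ with }\|x\|\le1\}
\]
cover $O$.

Each $F_n$ is closed. To see this, let $g_i\to g$ be a net in $F_n$ with corresponding contractions $x_i$, which we may assume to converge weakly to some $x$. For $y\in\M$ we have $\gamma_{g_i}(y)^*\to\gamma_g(y)^*$ strongly, so $x_iy=\gamma_{g_i}(y)x_i$ passes to the limit. So do the two norm bounds.

By Baire's theorem some $F_n$ has an interior point, and then $F_n^{-1}F_n$ is a neighborhood of $e$. For $g,h\in F_n$ with corresponding contractions $x,y$, we have $x^*y\in\Zen_{g^{-1}h}$. Therefore
\[
 \kappa(g^{-1}h)^{1/2}\ge|\langle\Om,x^*y\Om\rangle|=|\langle x\Om,y\Om\rangle|\ge\|\xi_n\|^2-2\eps\ge1-3\eps.
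\]
So $\kappa$ is continuous at $e$, and a) applies.

c) Suppose that $\om$ has an extension. By a), Lemma~\ref{lem:k} and the Schur product theorem, $\kappa^{n-1}k\in\CP(\om)$ for all $n\ge1$. The corresponding state takes the value $\kappa(g)^n$ on $\la_g$. If $\kappa(g)=1$, then $k_g=1$ and $\gamma_g$ is trivial on $\M$. So $\kappa$ is not identically $1$ near $e$. Being continuous, it takes infinitely many values, and its powers are linearly independent.
\end{proof}

Separability cannot be dropped in b). Let $\A$ be the Weyl algebra over $\Rl^2$, with generators $W(s,r)$, the trivial dynamics, and its unique trace $\om$. Let $G=\Rl$ act by $\gamma_s=\Ad_{W(s,0)}$. This action multiplies each generator by a continuous character, so it is continuous. Here $\M$ is a factor and $p_s=1$ for all $s$, but $\kappa(s)=|\om(W(s,0))|^2=0$ for $s\ne0$. Hence $\om$ has no extension.

Nor does b) hold for all lifts. Let $\Rl^2$ act by the Weyl operators on the algebra $\A$ of compact operators on $L^2(\Rl)$, so that $\bA\cong\A\otimes\A$. Let $\alpha$ be the harmonic oscillator dynamics, $\balpha=\alpha\otimes{\rm id}$, and $\beta>0$. The Gibbs state is conformal and all $\gamma_g$ are inner on $\M$. But an extension would restrict to a tracial state on the second copy of $\A$, and there is no such state.

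\subsection{Connected groups, factor states and abelian groups}

In three situations the preceding theorems take a more concrete form. We write $N$ for the normal subgroup of those $g\in G$ for which $\gamma_g$ is inner on $\M$.

\begin{corollary}
Let $\balpha$ be the canonical lift and $\om$ an invariant KMS state with $\Hil_\om$ separable. If $G$ is connected, then $\om$ has an extension if and only if $N=G$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:existence}~b). Suppose that $\om(p_g)\to1$ as $g\to e$. For a one-parameter subgroup $g(t)$, \eqref{eq:p} gives $\om(p_{g(t)})\ge\om(p_{g(t/n)})\to1$, so $g(t)\in N$. Also $p_g\ge p_{gh^{-1}}$ for $h\in N$, which shows that $N$ is closed. Since the one-parameter subgroups of a connected locally compact group generate a dense subgroup \cite{MZ}, we get $N=G$.
\end{proof}

If $\M$ is a factor, then
\[
 \widetilde N=\{(g,u):\ g\in N,\ u\in\Zen_g\text{ unitary}\}
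\]
is a central extension of $N$ by $\Tl$. We give it the topology induced by that of $G$ and the strong topology. The group $G$ acts on it by $h\cdot(g,u)=(hgh^{-1},\gamma_h(u))$.

\begin{corollary}\label{cor:factor}
Let $\balpha$ be the canonical lift and $\om$ an invariant factorial KMS state with $\Hil_\om$ separable. Then $\om$ has an extension if and only if $N$ is open. In this case its extensions are in affine bijection with the continuous $G$-invariant positive definite functions $f$ on $\widetilde N$ such that $f(e,1)=1$ and $f(g,zu)=\bar zf(g,u)$ for $z\in\Tl$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:existence}~b), because $p_g\in\{0,1\}$. Families $x_g\in\Zen_g$ vanish outside $N$, and they correspond to functions with $f(g,zu)=\bar zf(g,u)$ through $x_g=f(g,u)u$. Condition (P1) is the invariance of $f$. Condition (P2) is its positive definiteness, because
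\[
 u_i\,x_{g_i^{-1}g_j}\,u_j^*=f(g_i^{-1}g_j,u_i^*u_j)\cdot1,\qquad (g_i,u_i)\in\widetilde N.
\]
If $x$ is weakly continuous, then $f(g,u)=\langle u\Om,x_g\Om\rangle$ is continuous. Conversely, let $f$ be continuous. For $g$ near $e$, the elements $u_g=\kappa(g)^{-1/2}k_g$ are unitary, and they tend strongly to $1$ by Theorem~\ref{thm:existence}~a). Hence $\om(x_g)=f(g,u_g)\om(u_g)\to1$.
\end{proof}

The next result generalizes the bound of two extremal extensions in \cite[Corollary~2.16]{CGL}; for countable abelian groups and $\alpha$ trivial, compare \cite[Theorem~6.4]{CT}. For the canonical lift, its ergodicity assumption means that $\om$ is extremal among the invariant KMS states. We write $\M^G$ for the fixed point algebra.

\begin{corollary}\label{cor:abelian}
Let $G$ be abelian and $\balpha$ any lift. Suppose that $\om$ has an extension and that $G$ acts ergodically on the center of $\M$. Then $K=\{g\in G:\Zen_g\cap\M^G\ne\{0\}\}$ is an open subgroup, and the extensions of $\om$ are in affine bijection with the Radon probability measures on the dual group $\widehat K$.
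\end{corollary}

\begin{proof}
For $y,y'\in\Zen_g\cap\M^G$, the elements $y^*y'$ and $y'y^*$ are central and invariant, hence scalar. So for $g\in K$ this space is spanned by a unitary, and $K$ is a subgroup. The pairs $(g,u)$ with $u\in\Zen_g\cap\M^G$ unitary form a topological group $\widetilde K$, an extension of $K$ by $\Tl$. It is abelian because $uu'u^*=\gamma_g(u')=u'$.

Condition (P1) says that $x_g\in\M^G$. Take one $x\in\CP(\om)$. As $x_g\to1$ strongly, $K$ is open, and $g\mapsto(g,x_g/\|x_g\|)$ is a local section of $\widetilde K\to K$ which is continuous at $e$. Hence $\widetilde K/\Tl\cong K$ topologically, and $\widetilde K$ is locally compact \cite[(5.25)]{HR}. The identity character of $\Tl$ therefore extends to a continuous character $\chi$ of $\widetilde K$, and $u_g=\overline{\chi(g,u)}\,u$ is a strongly continuous representation of $K$.

The positive sections are now the families $\phi(g)u_g$, extended by zero, where $\phi$ is a normalized continuous positive definite function on $K$. Bochner's theorem finishes the proof.
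\end{proof}

\section{KMS states on crossed products of CAR algebras}\label{sec:CAR}

\subsection{The CAR system and its weakly inner symmetries}

Let $\Hil$ be a complex Hilbert space of any dimension, and let $\CAR$ be the CAR algebra, with generators $a^*(\xi)$ depending linearly on $\xi\in\Hil$. A unitary $U$ on $\Hil$ defines the Bogoliubov automorphism $\gamma_U(a^*(\xi))=a^*(U\xi)$. Let $H$ be any selfadjoint operator on $\Hil$ and $\alpha_t=\gamma_{e^{itH}}$.

This dynamics has exactly one KMS state $\om_\beta$ \cite{BR}, see also \cite[Proposition~3.2]{CGL}. It is the gauge invariant quasifree state with
\[
 \om_\beta(a^*(\xi)a(\eta))=\langle\eta,D\xi\rangle,\qquad D=(1+e^{\beta H})^{-1}.
\]
By uniqueness, its von Neumann algebra $\M$ is a factor. Let $\CU$ be the group of unitaries commuting with all $e^{itH}$. For $U\in\CU$, the automorphism $\gamma_U$ preserves $\om_\beta$ and extends to $\M$.

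Let $P_-$ be the spectral projection of $\beta H$ for $(-\infty,0)$, let $P_+=1-P_-$, and put
\[
 B=D-P_-=(P_+-P_-)|B|,\qquad |B|=(1+e^{|\beta H|})^{-1}.
\]
The operator $B$ is injective, and
\begin{equation}\label{eq:comparison}
 \tfrac12e^{-|\beta H|}\le|B|\le e^{-|\beta H|},\qquad \tfrac12|B|\le D(1-D)\le|B|.
\end{equation}
With $\|\cdot\|_2$ the Hilbert--Schmidt norm, we define for $U\in\CU$
\[
 b(U)=(U-1)|B|^{1/2},\qquad q(U)=\|b(U)\|_2^2,\qquad \CU_\beta=\{U\in\CU:q(U)<\infty\}.
\]
We have $b(UV)=b(U)+Ub(V)$, $b(U^*)=b(U)^*$ and $q(U^*V)=\|b(U)-b(V)\|_2^2$. So $\CU_\beta$ is a normal subgroup of $\CU$ with the bi-invariant metric $d(U,V)=\|b(U)-b(V)\|_2$. For $U,V\in\CU_\beta$ let
\begin{equation}\label{eq:S}
 S(U,V)=\im\Tr\big(B(U-1)^*(V-1)\big)=\im\Tr\big((P_+-P_-)b(U)^*b(V)\big).
\end{equation}

Hilbert--Schmidt criteria for weak innerness of Bogoliubov automorphisms are classical. They are due to Blattner \cite{Bl} for the trace and to Carey \cite{Ca} for quasifree states; see also Lundberg \cite{Lu} for one-parameter groups. The first sentence of the next proposition belongs to this circle of results. We include a proof because we need implementers with the precise properties listed. The argument for necessity is the one familiar from the Shale--Stinespring theorem \cite{SS}.

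\begin{proposition}\label{prop:inner}
For $U\in\CU$, the automorphism $\gamma_U$ is inner on $\M$ if and only if $U\in\CU_\beta$. There is a strongly continuous map $u$ from $(\CU_\beta,d)$ to the unitary group of $\M$, with $u(1)=1$ and $\Ad_{u(U)}=\gamma_U$, such that
\begin{enumerate}
\item $u(U)^*u(V)=e^{iS(U,V)}u(U^*V)$;
\item $\gamma_W(u(U))=u(WUW^*)$ for all $W\in\CU$;
\item $|\om_\beta(u(U))|^2=\det\big(1-D(1-D)|1-U|^2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U\in\CU_\beta$. The compact normal operator $b(U)$ commutes with $U$ and $H$, and its kernel is $\ker(U-1)$. Hence $\ker(U-1)^\perp$ has a finite or countable orthonormal basis $(\varphi_j)$ of joint eigenvectors of $U$ and $H$. Write $U\varphi_j=z_j\varphi_j$ and $|B|\varphi_j=r_j\varphi_j$, so that $q(U)=\sum_jr_j|1-z_j|^2$. Replacing all but finitely many $z_j$ by $1$, we see that the subgroup $\CU_{\rm fin}$ of those $U\in\CU$ for which $U-1$ has finite rank is dense in $\CU_\beta$.

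For $U\in\CU_{\rm fin}$, the second quantization of $U$ on Fock space belongs to $\CAR$. It is
\[
 \Gamma(U)=\prod_j\big(1+(z_j-1)n_j\big),\qquad n_j=a^*(\varphi_j)a(\varphi_j).
\]
It is multiplicative in $U$, implements $\gamma_U$, and satisfies $\gamma_W(\Gamma(U))=\Gamma(WUW^*)$. Put
\[
 \vartheta(U)=\im\Tr\big(B(U-1)\big),\qquad u(U)=e^{-i\vartheta(U)}\det(U|_{P_-\Hil})^{-1}\,\pi(\Gamma(U)).
\]
Then b) holds. The identity $U^*V-1=(U-1)^*(V-1)+(U-1)^*+(V-1)$ gives
\begin{equation}\label{eq:coboundary}
 S(U,V)=\vartheta(U^*V)+\vartheta(U)-\vartheta(V),
\end{equation}
which proves a) on $\CU_{\rm fin}$.

The commuting projections $n_j$ are independent in the state $\om_\beta$, with means $\langle\varphi_j,D\varphi_j\rangle$. Set $\zeta_j=z_j$ if $\varphi_j\in P_+\Hil$ and $\zeta_j=\bar z_j$ otherwise. Then
\[
 \om_\beta(u(U))=\prod_j\big(1+r_j(\zeta_j-1)\big)e^{-ir_j\im\zeta_j}.
\]
The $j$-th factor has squared modulus $1-r_j(1-r_j)|1-z_j|^2\le1$, which proves c). Since $\re(\zeta_j-1)=-\frac12|1-z_j|^2$ and $|e^{iy}-1-iy|\le y^2/2$ for real $y$, the distance of this factor from $1$ is at most $r_j|1-z_j|^2$. Hence $|1-\om_\beta(u(U))|\le q(U)$. Moreover $S(U,U)=0$, so $|S(U,V)|\le q(U)^{1/2}d(U,V)$. Together with a), this gives
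\begin{equation}\label{eq:continuity}
\begin{split}
 \|(u(U)-u(V))\Om\|^2&=2-2\re\big(e^{iS(U,V)}\om_\beta(u(U^*V))\big)\\
 &\le2q(U)^{1/2}d(U,V)+2d(U,V)^2.
\end{split}
\end{equation}

Now let $U_n\in\CU_{\rm fin}$ converge to $U\in\CU_\beta$. By \eqref{eq:continuity} and cyclicity of $\Om$ for $\M'$, both $u(U_n)$ and $u(U_n)^*=u(U_n^*)$ converge strongly. The limit $u(U)$ is thus unitary, and it does not depend on the sequence. As $|B|^{1/2}$ has dense range, $U_n\to U$ strongly, so $u(U)$ implements $\gamma_U$. Properties a), b), c) and the estimate \eqref{eq:continuity} pass to the limit.

It remains to show that $U\in\CU_\beta$ if $\gamma_U=\Ad_v$ for a unitary $v\in\M$. We realize the GNS representation on the Fermi Fock space over $\Hil\oplus\overline\Hil$ \cite{AW}. Let $c$ and $\tilde c$ be the annihilation operators of the two summands, $\Om$ the vacuum, and $\Theta$ the parity operator. Then
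\[
 \pi(a^*(\xi))=c^*\big(\sqrt{1-D}\,\xi\big)+\tilde c\big(\overline{\sqrt D\,\xi}\big).
\]
By the anticommutation relations, the operators
\[
 R(\xi)=\Big(c^*\big(\sqrt D\,\xi\big)-\tilde c\big(\overline{\sqrt{1-D}\,\xi}\big)\Big)\Theta
\]
commute with $\M$, and $\pi(a^*(\sqrt D\,\xi))\Om=R(\sqrt{1-D}\,\xi)\Om$.

Since $\gamma_{-1}=\Ad_\Theta$ commutes with $\gamma_U$ and $\M$ is a factor, $\gamma_{-1}(v)=\eps v$ with $\eps=\pm1$. The unit vector $\Psi=v\Om$ thus satisfies $\Theta\Psi=\eps\Psi$ and
\[
 \pi(a^*(U\sqrt D\,\xi))\Psi=v\,\pi(a^*(\sqrt D\,\xi))\Om=R(\sqrt{1-D}\,\xi)\Psi.
\]
This can be rewritten as
\[
 c^*(X\xi)\Psi=\tilde c(\overline{Y\xi})\Psi,\qquad X=(\eps-U)\sqrt{D(1-D)},\quad Y=DU+\eps(1-D).
\]
Choose $n$ such that the $n$-particle component $\Psi_n$ is non-zero. Comparing the $(n+1)$-particle components of both sides, we obtain
\[
 \|X\xi\|^2\|\Psi_n\|^2=\|c(X\xi)\Psi_n\|^2+\|\tilde c(\overline{Y\xi})\Psi_{n+2}\|^2.
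\]
Summation over an orthonormal basis of $\Hil$ gives
\[
 \|X\|_2^2\,\|\Psi_n\|^2\le n\|X\|^2+(n+2)\|Y\|^2<\infty.
\]
By \eqref{eq:comparison}, $\eps U\in\CU_\beta$.

Suppose that $\eps=-1$. By b), $u(-U)$ is fixed by $\gamma_{-1}$. So the unitary $v'=u(-U)^*v$ satisfies $\gamma_{-1}(v')=-v'$. But $\Ad_{v'}=\gamma_{-1}$, which forces $\gamma_{-1}(v')=v'$. Hence $\eps=1$.
\end{proof}

\subsection{KMS states on the crossed product}

Let $G$ be a locally compact group and $U:G\to\CU$ a strongly continuous representation. We consider $\bA=\CAR\rtimes G$, formed with the action $\gamma_{U_g}$, with the canonical lift of $\alpha$.

By \eqref{eq:comparison}, the normal subgroup $N_\beta$ of \eqref{eq:Nbeta} is the preimage of $\CU_\beta$. For $g,h\in N_\beta$ we abbreviate $b(U_g)$, $q(U_g)$, $S(U_g,U_h)$ and $u(U_g)$ by $b(g)$, $q(g)$, $S(g,h)$ and $u_g$. The next lemma makes any separability assumption unnecessary.

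\begin{lemma}\label{lem:continuity}
If $N_\beta$ is open, then $b$ is continuous on $N_\beta$ in the Hilbert--Schmidt norm. Hence $q$ is continuous, and $g\mapsto u_g$ is strongly continuous, on $N_\beta$.
\end{lemma}

\begin{proof}
The function $q$ is lower semicontinuous, as a supremum of finite sums $\sum_j\|(U_g-1)|B|^{1/2}\xi_j\|^2$. By Baire's theorem it is bounded on a non-empty open subset of $N_\beta$. As $q^{1/2}$ is subadditive, $q$ is bounded on all compact subsets of $N_\beta$. Together with strong continuity of $U$, this shows that $b$ is weakly continuous as a map into the Hilbert--Schmidt operators.

Take $f\in C_c(N_\beta)$ with left Haar integral $1$, and let $T=\int f(h)b(h)\,dh$ as a weak integral. From $b(gh)=b(g)+U_gb(h)$ we get
\[
 b(g)=\int f(g^{-1}h)\,b(h)\,dh-U_gT.
\]
Both terms on the right are continuous in $g$ in the Hilbert--Schmidt norm.
\end{proof}

\begin{definition}
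An invariant $S$-character of $N_\beta$ is a continuous function $\phi:N_\beta\to\Cl$ with $\phi(e)=1$ which is invariant under conjugation by $G$ and for which
\begin{equation}\label{eq:kernel}
 (g,h)\longmapsto\phi(g^{-1}h)\,e^{-iS(g,h)}
\end{equation}
is a positive semidefinite kernel on $N_\beta$.
\end{definition}

\begin{theorem}\label{thm:CAR}
Let $H$ be any selfadjoint operator on $\Hil$, and $U$ a strongly continuous unitary representation of a locally compact group $G$ commuting with $H$.
\begin{enumerate}
\item $\CAR\rtimes G$ has a KMS state at inverse temperature $\beta$ if and only if $N_\beta$ is open.
\item If $N_\beta$ is open, the KMS states are in affine bijection with the invariant $S$-characters $\phi$ of $N_\beta$, through
\[
 \bom_\phi(a\la_g)=\begin{cases}\phi(g)\,\om_\beta(\pi(a)u_g),&g\in N_\beta,\\0,&g\notin N_\beta.\end{cases}
\]
The functions $e^{-tq}$, $t\ge\frac12$, are invariant $S$-characters.
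\item Suppose that $U$ is faithful or that $G$ is discrete. Then there is exactly one KMS state if and only if $G$ is discrete and $N_\beta=\{e\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every KMS state of the crossed product extends $\om_\beta$, so by Theorem~\ref{thm:classification} we have to determine $\CP(\om_\beta)$. Since $\M$ is a factor, Proposition~\ref{prop:inner} gives $\Zen_g=\Cl u_g$ for $g\in N_\beta$ and $\Zen_g=\{0\}$ otherwise. If a positive section exists, (P3) therefore forces $N_\beta$ to be open.

Assume now that $N_\beta$ is open, and write $x_g=\phi(g)u_g$ for $g\in N_\beta$. By Proposition~\ref{prop:inner}~b), (P1) is the conjugation invariance of $\phi$. By Proposition~\ref{prop:inner}~a),
\[
 x_{g^{-1}h}=\phi(g^{-1}h)\,e^{-iS(g,h)}\,u_g^*u_h,\qquad g,h\in N_\beta,
\]
so (P2) is the positivity of \eqref{eq:kernel}. By Lemma~\ref{lem:continuity}, continuity of $\phi$ implies (P3), and weak continuity of $x$ implies continuity of $\phi(g)=\langle u_g\Om,x_g\Om\rangle$. This proves the bijection in b).

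Next, equip the Hilbert--Schmidt operators commuting with $P_\pm$ with the scalar product
\[
 \langle T,T'\rangle_*=\Tr(P_-T^*T')+\overline{\Tr(P_+T^*T')},
\]
reversing the complex structure on the $P_+$ block. It induces the norm $\|\cdot\|_2$, and $\im\langle b(g),b(h)\rangle_*=-S(g,h)$. Consequently
\[
 e^{-q(g^{-1}h)/2}\,e^{-iS(g,h)}=e^{-q(g)/2}\,e^{\langle b(g),b(h)\rangle_*}\,e^{-q(h)/2}.
\]
This is the Gram kernel of a family of bosonic coherent vectors, so it is positive semidefinite. It remains so after multiplication by the Gaussian kernel $e^{-s\|b(g)-b(h)\|_2^2}$, $s\ge0$. As $q$ is continuous and conjugation invariant, $e^{-tq}$ is an invariant $S$-character for $t\ge\frac12$. This completes the proofs of a) and b).

For c), let first $G$ be discrete. The indicator function of $\{e\}$ is an invariant $S$-character. It is the only one if $N_\beta=\{e\}$, and it differs from $e^{-q}$ otherwise. Now let $G$ be non-discrete and $U$ faithful. If a KMS state exists, the open subgroup $N_\beta$ contains some $g\ne e$. Then $q(g)>0$, so the characters $e^{-tq}$ are pairwise different.
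\end{proof}

By Proposition~\ref{prop:inner}~c), the function $\kappa$ of Section~\ref{sec:existence} is here the Fredholm determinant
\[
 \kappa(g)=\det\Big(1-\frac{|1-U_g|^2}{4\cosh^2(\beta H/2)}\Big),\qquad g\in N_\beta,
\]
and it vanishes outside $N_\beta$. For a grading operator, it is the square of the constant $c_{\beta H}$ of \cite{CGL}.

For compact and for abelian groups the cocycle can be eliminated. We write $\Hil^K$ for the space of vectors fixed by a subgroup $K$.

\begin{corollary}\label{cor:CAR}
In the situation of Theorem~\ref{thm:CAR}, the following holds.
\begin{enumerate}
\item If $G$ is compact, a KMS state exists if and only if there is an open subgroup $K$ with $\Tr_{\Hil\ominus\Hil^K}(e^{-|\beta H|})<\infty$. The extremal KMS states then correspond to the $G$-orbits in the unitary dual of $N_\beta$.
\item If $G$ is finite, the number of extremal KMS states equals the number of conjugacy classes of elements $g\in G$ with $\Tr_{\ker(1-U_g)^\perp}(e^{-|\beta H|})<\infty$.
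\item If $G$ is abelian and $N_\beta$ is open, the KMS states correspond to the Radon probability measures on the dual group of $N_\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
a) Any such $K$ is contained in $N_\beta$. Conversely, let $N_\beta$ be open, hence compact, and let $F$ be the projection onto $\Hil^{N_\beta}$. By Lemma~\ref{lem:continuity}, the mean of $b$ over $N_\beta$ is Hilbert--Schmidt. This mean is $(F-1)|B|^{1/2}$, so $K=N_\beta$ satisfies the trace condition.

It follows that $\vartheta(g)=\im\Tr(B(U_g-1))$ is a well-defined continuous function on $N_\beta$. It is invariant under conjugation by $G$ and satisfies \eqref{eq:coboundary}. Hence $\phi\mapsto\phi e^{-i\vartheta}$ identifies the invariant $S$-characters with the normalized continuous $G$-invariant positive definite functions on $N_\beta$. By the Peter--Weyl theorem, these correspond to the $G$-invariant probability measures on the discrete unitary dual of $N_\beta$. All orbits are finite because $G/N_\beta$ is finite, and the claim follows.

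b) As $U_g$ has finite order, the stated condition is equivalent to $g\in N_\beta$. The number of $G$-conjugacy classes in $N_\beta$ and the number of orbits in a) both equal the dimension of the space of $G$-invariant functions on $N_\beta$.

c) By Proposition~\ref{prop:inner}~b), all $u_g$ lie in $\M^G$. So Corollary~\ref{cor:abelian} applies with $K=N_\beta$.
\end{proof}

For $G=\Zl_2$, part b) shows that \eqref{eq:oldGibbs} decides between one and two extremal KMS states for every Hamiltonian, whatever its kernel. If \eqref{eq:oldGibbs} holds and there is an odd zero mode, then $c_{\beta H}=0$. Both extremal states then vanish on the grading unitary, although they are different.

Complex linearity of $U$ is needed in Theorem~\ref{thm:CAR}~c). For $\Hil=\Cl$ and $H=0$, the reflections in the real and imaginary axes define an action of $\Zl_2^2$ on $\CAR=M_2(\Cl)$ by Pauli matrices. All these automorphisms are inner, but the crossed product is $M_4(\Cl)$, which has a unique trace. On separable $\Hil$, such real linear Bogoliubov actions are still covered by Corollary~\ref{cor:factor}.

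\section{Examples from mathematical physics}\label{sec:examples}

Suppose first that $H$ has no eigenvalues. This holds for the one-particle Hamiltonian $m\cosh\theta$ of the Ising QFT, whose $\Zl_2$-crossed product was treated in \cite[Section~4]{CGL}. The first paragraph of the proof of Proposition~\ref{prop:inner} shows that $\CU_\beta=\{1\}$. So for every faithfully represented discrete symmetry group, the crossed product has exactly one KMS state at each temperature. For a faithfully represented non-discrete group, such as the spatial translations, it has none.

Next let $\Hil=\ell^2(\Nl)$ with standard basis $(\varphi_j)_{j\ge1}$, fix $0<s<\frac12$, and put
\[
 H\varphi_j=(\log j)\,\varphi_j,\qquad U_t\varphi_j=e^{itj^{-s}}\varphi_j,\qquad t\in\Rl.
\]
A number $t\ne0$ belongs to $N_\beta$ exactly when $\sum_jj^{-2s-|\beta|}<\infty$. Hence $\CAR\rtimes\Rl$ has KMS states if and only if $|\beta|>1-2s$. The crossed product by the subgroup $\Zl$ has one KMS state for $|\beta|\le1-2s$, and a circle of extremal ones for $|\beta|>1-2s$. The trace of $e^{-|\beta H|}$ over the complement of the fixed vectors, which is the literal analogue of \eqref{eq:oldGibbs}, would put the transition at $|\beta|=1$.

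Our last example shows that the cocycle in Theorem~\ref{thm:CAR} is essential. Consider lattice fermions with a flat band, $\Hil=\ell^2(\Zl^5)$ and $H=m\cdot1$. The occupation numbers $n_y\in\M$ of the sites are independent, with mean $\nu=(1+e^{\beta m})^{-1}\in(0,1)$. Let
\[
 (Lf)(y)=\sum_{|y'-y|=1}\big(f(y)-f(y')\big)
\]
be the lattice Laplacian, and let $\Lambda$ be the group of finitely supported functions $\Zl^5\to\Zl$. In dimension five the reciprocal of the symbol of $L$ is square integrable. So $L^{-1}f$ is a real element of $\ell^2(\Zl^5)$ for $f\in\Lambda$. Let $U_f$ be multiplication by $\exp(2\pi iL^{-1}f)$. Then $U_f=1$ exactly when $f\in L\Lambda$. Together with the translations, we obtain a faithful representation of the finitely generated discrete group
\[
 G=(\Lambda/L\Lambda)\rtimes\Zl^5.
\]

\begin{proposition}
The KMS states of $\CAR\rtimes G$ are in affine bijection with the translation invariant probability measures on
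\[
 X_\nu=\big\{\theta:\Zl^5\to\Rl/\Zl\ :\ (L\theta)(y)=\nu\bmod\Zl\text{ for all }y\big\}.
\]
No choice of phases turns the implementers $u_g$ into a representation of $N_\beta$ satisfying $\gamma_h(u_g)=u_{hgh^{-1}}$ for all $h\in G$.
\end{proposition}

\begin{proof}
The operators $U_f-1$ are Hilbert--Schmidt, whereas a group element with non-zero translation part is represented by a matrix with zero diagonal. So $N_\beta=\Lambda/L\Lambda$. The vectors $(n_y-\nu)\Om$ are orthogonal and of equal norm, and therefore
\[
 v_f=\prod_y\exp\big(2\pi i\,(L^{-1}f)(y)\,(n_y-\nu)\big),\qquad f\in\Lambda,
\]
converges strongly, together with its adjoint. This is a translation covariant unitary representation of $\Lambda$ in $\M$ which implements $\gamma_{U_f}$, and $v_{L\delta_y}=e^{-2\pi i\nu}$.

The positive sections are thus given by $x_{f+L\Lambda}=\chi(f)v_f$, where $\chi$ is a normalized translation invariant positive definite function on $\Lambda$ with
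\[
 \chi(f+L\delta_y)=e^{2\pi i\nu}\chi(f),\qquad f\in\Lambda,\ y\in\Zl^5.
\]
By Bochner's theorem, these $\chi$ are the Fourier transforms of the translation invariant probability measures on $\widehat\Lambda=(\Rl/\Zl)^{\Zl^5}$ which are supported in $X_\nu$.

An equivariant representation by implementers would be a positive section with $|\chi|=1$. Its measure would be a point mass at a constant configuration $\theta$. But then $L\theta=0$, whereas $\nu\notin\Zl$.
\end{proof}

The space $X_\nu$ is a coset of the harmonic model $X_0$ studied in \cite{SV}, and its dynamics depends on the temperature in an arithmetic way. If $\nu$ is rational, then $\theta(y)=-\nu\,y_1(y_1-1)/2$ is a periodic point of $X_\nu$. If $\nu$ is irrational, summing $L\theta=\nu$ over a period cell shows that there is no periodic point. So extremal KMS states given by finitely supported measures occur exactly at those temperatures at which the filling fraction $\nu$ is rational.

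\end{document}
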